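\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Elliptic Faulhaber polynomials: short proofs]{Short proofs for the elliptic Faulhaber polynomials and the Lam\'e densities of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short elementary proofs are given of the two main theorems of Grosset and Veselov on the elliptic Faulhaber polynomials and the Lam\'e densities of states. Soliton asymptotics, high-energy expansions and the quantum Euler top are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The sum of the first $n$ cubes is the square of $\lambda=n(n+1)/2$. Faulhaber observed in 1631, and Jacobi proved two centuries later, that every odd power sum is a polynomial in $\lambda$ (see Knuth \cite{K}):
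$$1^{2m-1}+2^{2m-1}+\dots+n^{2m-1}=F_m(\lambda),$$
$$F_1=\lambda,\qquad F_2=\lambda^2,\qquad F_3=\tfrac13\lambda^2(4\lambda-1),\quad\dots$$
Fairlie and Veselov \cite{FV} met these {\it Faulhaber polynomials} again when they integrated the conserved densities
$$T_1=u,\qquad T_2=u^2,\qquad T_3=u_x^2+2u^3,\quad\dots$$
of the Korteweg--de Vries (KdV) equation $u_t-6uu_x+u_{xxx}=0$ for $u=-2\lambda\sech^2x$.

Grosset and Veselov \cite{GV} extended this to an elliptic function $\wp_*$ solving
\begin{equation}\label{curve}
(X')^2=f(X),\qquad f(X)=4X^3-g_1X^2-g_2X-g_3 .
\end{equation}
For a cycle $\gamma$ on the curve $Y^2=f(X)$ avoiding the pole, put
$$\mathcal F_m=\oint_\gamma T_m[2\lambda\wp_*]\,dz,\qquad
\omega=\frac12\oint_\gamma dz,\qquad \xi=-\frac12\oint_\gamma\wp_*\,dz .$$
The $\mathcal F_m$ are their {\it elliptic Faulhaber polynomials}. Give $\lambda,g_1,g_2,g_3,\omega,\xi$ the weights $0,2,4,6,-1,1$.

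\begin{theorem}[Grosset and Veselov]
The integral $\mathcal F_m$ is a polynomial in $\lambda$, $g_1$, $g_2$, $g_3$, $\omega$, $\xi$ over $\mathbb Q$, homogeneous of weight $2m-1$, and
\begin{equation}\label{degen}
\mathcal F_m(\lambda;g_1,0,0,\omega,\xi)=-\frac{4}{2m-1}\,g_1^{m-1}\xi\,F_m(\lambda).
\end{equation}
\end{theorem}

The weight is printed as $2m+1$ in \cite{GV}. This is a misprint, as $\mathcal F_1=-4\xi\lambda$ shows.

The second theorem concerns the {\it Lam\'e operator}
$$L_n=-\frac{d^2}{dx^2}+n(n+1)\wp,\qquad n=0,1,2,\dots$$
Here $\wp$ is the Weierstrass function ($g_1=0$) of a rectangular lattice, taken on the real line shifted by the imaginary half-period. It is real, smooth and periodic there. We write $\langle\,\cdot\,\rangle$ for the mean over a period, and $\bar\wp=\langle\wp\rangle$. By Ince's theorem and finite-gap theory \cite{Ince,Nov}, the spectral bands have $2n+1$ distinct ends $E_j$, and the density of states has the form
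\begin{equation}\label{rho}
\rho(E)=\frac1{2\pi}\frac{P_n(E)}{\sqrt{R_{2n+1}(E)}},\qquad R_{2n+1}(E)=\prod_{j=0}^{2n}(E-E_j).
\end{equation}
This defines the polynomial $P_n=E^n+a_1(n)E^{n-1}+\dots+a_n(n)$.

\begin{theorem}[Grosset and Veselov]
The coefficient $a_k(n)$ is a polynomial in $n$ of degree $[\frac{5k}2]$ over $\mathbb Q[\bar\wp,g_2,g_3]$. It is homogeneous of weight $2k$ when $n,\bar\wp,g_2,g_3$ have the weights $0,2,4,6$.
\end{theorem}

In \cite{GV} formula (\ref{degen}) is deduced from the result of \cite{FV}. That argument uses the long-time splitting of a KdV solution into $n$ solitons and a separate evaluation for one soliton. Theorem 2 is deduced from Theorem 1, the high-energy expansion of $\rho$ in KdV integrals, and the results of a companion paper \cite{GV1}. There $R_{2n+1}$ is identified with the characteristic polynomial of the quantum Euler top and recovered from traces by Newton's identities. The exact degree $[\frac{5k}2]$ is stated in these papers without a separate argument.

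We prove both theorems directly. For Theorem 1 we take the logarithm of one explicit eigenfunction. For Theorem 2 we rescale Hermite's recurrence for the product of two solutions of the Lam\'e equation, so that its coefficients become polynomials in $n$ and the index. The theorem then reduces to summing powers of integers, and the coefficients of $R_{2n+1}$ are never computed. The degree has a simple explanation: each factor $g_2$ raises $k$ by two and comes with the sum of a quartic, which raises the degree by five.

Beyond the facts that define $T_m$ and $P_n$, we use only Sturm's oscillation theorem and Legendre's relation. The tools are classical and are credited where they appear. What seems to be new is the use of the rescaled recurrence in Lemma \ref{poly}, with the resulting formula (\ref{ak}) and degree count.

\section{The KdV densities and the power sums}

Write $u_l$ for the $l$-th derivative of $u$, give it weight $l+2$, and let $\equiv$ denote equality modulo total derivatives. Up to $\equiv$ and a constant factor, KdV has exactly one non-trivial polynomial conserved density $T_m$ of weight $2m$ \cite{KMGZ}. It is normalised by $T_1=u$ and, for $m\ge2$, by having quadratic part $\equiv u_{m-2}^2$.

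The standard construction of conserved densities \cite{Nov} takes the coefficients of the unique formal solution $\sigma=\sum_{j\ge1}\sigma_j(2\kappa)^{-j}$ of the Riccati equation
\begin{equation}\label{ric}
\sigma'+2\kappa\sigma+\sigma^2=u .
\end{equation}
Thus $\sigma_1=u$ and $\sigma_{j+1}=-\sigma_j'-\sum_{l=1}^{j-1}\sigma_l\sigma_{j-l}$. The polynomial $\sigma_j$ has integer coefficients, weight $j+1$ and linear part $(-1)^{j-1}u_{j-1}$. So for $m\ge2$ the quadratic part of $\sigma_{2m-1}$ is $\equiv-\sum_{l=0}^{2m-4}u_lu_{2m-4-l}\equiv(-1)^{m-1}u_{m-2}^2$, and we may take, as in \cite{GV},
$$T_m=(-1)^{m-1}\sigma_{2m-1}.$$

\begin{prop}[Fairlie and Veselov]\label{sol}
For $U_n=-n(n+1)\sech^2x$ with integer $n\ge1$,
$$\int_{-\infty}^{\infty}T_m[U_n]\,dx=\frac{(-4)^m}{2m-1}\sum_{j=1}^n j^{2m-1}.$$
\end{prop}

{\it Proof.} With $\partial=d/dx$ and $w=n\tanh x$ we have
$$(\partial+w)(\partial-w)=\partial^2-U_{n-1}-n^2,\qquad(\partial-w)(\partial+w)=\partial^2-U_n-n^2 .$$
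Hence $\partial-w$ maps solutions of $\psi''=(U_{n-1}+\kappa^2)\psi$ to solutions of $\psi''=(U_n+\kappa^2)\psi$. As $U_0=0$, the latter equation is solved by
$$\psi=(\partial-n\tanh x)\cdots(\partial-\tanh x)\,e^{\kappa x}=\kappa^ne^{\kappa x}\phi .$$
Here $\phi=1+O(\kappa^{-1})$ is a polynomial in $\kappa^{-1}$ and $\tanh x$. The derivatives of $\tanh x$ vanish at infinity, so $\phi(\pm\infty)=\prod_{j=1}^n(1\mp j/\kappa)$. The formal series $\sigma=(\log\phi)'$ solves (\ref{ric}) with $u=U_n$, and coefficient by coefficient
$$\int_{-\infty}^{\infty}\sigma\,dx=\sum_{j=1}^n\log\frac{1-j/\kappa}{1+j/\kappa}
=-\sum_{m\ge1}\frac{4^m}{2m-1}\Big(\sum_{j=1}^nj^{2m-1}\Big)(2\kappa)^{1-2m}.$$
This is the claim. \qed

\medskip
{\bf Remark.} The factorisation is Darboux's \cite{D}. The last identity is a reflectionless case of the trace formulas of Zakharov and Faddeev \cite{ZF}, where the explicit $\psi$ makes scattering theory unnecessary. The KdV integrals of $\sech^2$ potentials are also computed in \cite{LMS}.

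\section{The elliptic Faulhaber polynomials}

We need the classical reduction of elliptic integrals, which also underlies the recurrence for periods in \cite{GV}. We state it before integration, so that it applies to singular curves as well. Let $K=\mathbb Q[\lambda,g_1,g_2,g_3]$, and give $X^{(l)}$ weight $l+2$.

\begin{lemma}\label{red}
Let $S\in K[X,X',X'',\dots]$ be homogeneous of weight $2m$. There are $A,B\in K$ of weights $2m$, $2m-2$ and a polynomial $C$ over $K$ such that
\begin{equation}\label{ABC}
S=A+BX+\big(C(X,X')\big)'
\end{equation}
for all values of the parameters and all non-constant solutions $X$ of (\ref{curve}).
\end{lemma}

Indeed, the relations $(X')^2=f$ and $X''=\frac12f_X$ turn $S$ into a $K$-linear combination of the monomials $X^j$ and $X^jX'$. The latter are total derivatives. The identity
$$(X^jX')'=jX^{j-1}f+\tfrac12X^jf_X=(4j+6)X^{j+2}+\text{lower powers of }X$$
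removes all powers of $X$ above the first, starting with the highest. Every step is homogeneous. \qed

\medskip
{\it Proof of Theorem 1.} Apply the lemma to $S=T_m[2\lambda X]$. Taking $X=\wp_*$ and integrating over $\gamma$ gives
$$\mathcal F_m=2A\omega-2B\xi ,$$
a polynomial over $\mathbb Q$ of weight $2m-1$. No other polynomial represents $\mathcal F_m$, since by Legendre's relation the pairs $(\omega,\xi)$ of a fixed curve are the integer combinations of a basis of $\mathbb C^2$.

For $g_2=g_3=0$ homogeneity gives $A=A_0(\lambda)g_1^m$ and $B=B_0(\lambda)g_1^{m-1}$. Now take $X=-\sech^2x$, which solves (\ref{curve}) with $g_1=-4$. It tends to zero with all its derivatives as $x\to\pm\infty$, so (\ref{ABC}) forces $A_0=0$. Integrating (\ref{ABC}) over the real line, we get
$$\int_{-\infty}^{\infty}T_m[-2\lambda\sech^2x]\,dx=-2(-4)^{m-1}B_0(\lambda).$$
By Proposition \ref{sol}, $B_0(\lambda)=\frac2{2m-1}F_m(\lambda)$ for all $\lambda=n(n+1)/2$, and hence identically. This is (\ref{degen}). \qed

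\section{The Hermite--Halphen polynomials}

From now on $X=\wp$ and $u=n(n+1)X$. Products of two solutions of $L_n\psi=E\psi$ satisfy
\begin{equation}\label{third}
H'''=4(u-E)H'+2u'H .
\end{equation}
Following Hermite (see \cite[\S23.7]{WW}, \cite[\S2]{Maier} and \cite[Appendix I]{Mir}), we look for a solution $H=\sum_{j=0}^nh_jX^j/j!$. In the variable $X$ the equation reads
$$fH_{XXX}+\tfrac32f_XH_{XX}+(12X-4u+4E)H_X-2n(n+1)H=0 .$$
Put $p_j=(j+\frac12)(n-j)(n+j+1)$. The coefficient of $X^j/j!$ gives
$$p_jh_j=Eh_{j+1}-\frac{g_2}4\Big(j+\frac32\Big)h_{j+2}-\frac{g_3}4h_{j+3},$$
where $h_j=0$ for $j>n$. For $j\ge n$ this holds automatically, because $p_n=0$.

Solving for $h_j$ would put $n$ into the denominators. Instead we substitute $h_j=p_0\cdots p_{j-1}D_j$, and find that (\ref{third}) is solved by
\begin{equation}\label{H}
H=\sum_{j=0}^n\frac{p_0\cdots p_{j-1}}{j!}\,D_j(E)\,X^j ,
\end{equation}
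where $D_n=1$, $D_{n+1}=D_{n+2}=0$ and, for $0\le j<n$,
\begin{equation}\label{rec}
D_j=ED_{j+1}-\alpha_jD_{j+2}-\beta_jD_{j+3},
\end{equation}
$$\alpha_j=\frac{g_2}4\Big(j+\frac32\Big)p_{j+1},\qquad\beta_j=\frac{g_3}4\,p_{j+1}p_{j+2}.$$
Now $\alpha_j$ and $\beta_j$ are polynomials in $(n,j)$, of total degrees $4$ and $6$. For $0\le j\le n$ the polynomial $D_j$ is monic of degree $n-j$, so $H$ is monic of degree $n$ in $E$. Write
$$D_j=\sum_r d_r(n,j)E^{n-j-r},$$
with $d_r(n,j)=0$ when $r<0$ or $r>n-j$.

\begin{lemma}\label{poly}
For $r\ge0$, the coefficient $d_r(n,j)$ is given on the whole range $0\le j\le n$ by a polynomial in $(n,j)$ over $\mathbb Q[g_2,g_3]$, of weight $2r$ and total degree at most $5r/2$. For fixed $j$,
\begin{equation}\label{lead}
d_{2s}(n,j)=\frac1{s!}\Big(-\frac{g_2}{30}\Big)^sn^{5s}+\text{lower powers of }n .
\end{equation}
\end{lemma}

{\it Proof.} We use induction on $r$, starting from $d_0=1$. For $r\ge1$ we have $d_r(n,n)=0$, so comparing coefficients in (\ref{rec}) and summing gives
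\begin{equation}\label{sum}
d_r(n,j)=-\sum_{l=j}^{n-1}\big(\alpha_l\,d_{r-2}(n,l+2)+\beta_l\,d_{r-3}(n,l+3)\big).
\end{equation}
Whenever an argument $l+2$ or $l+3$ exceeds $n$, the factor in front contains $p_n=0$. We may therefore replace $d_{r-2}$ and $d_{r-3}$ by their polynomials in every term.

The power sum $\sum_{l=j}^{n-1}l^q$ is a polynomial in $(n,j)$ over $\mathbb Q$ of degree $q+1$, with top homogeneous part $\int_j^nt^q\,dt$. So $d_r$ is a polynomial of weight $2r$, and the $\alpha$-terms and $\beta$-terms contribute degrees at most
$$1+4+\tfrac52(r-2)=\tfrac52r\qquad\text{and}\qquad1+6+\tfrac52(r-3)=\tfrac52r-\tfrac12 .$$
In particular, only the $\alpha$-terms affect the part $\delta_s$ of $d_{2s}$ of total degree $5s$:
$$\delta_s(n,j)=-\frac{g_2}4\int_j^nt^2(n^2-t^2)\,\delta_{s-1}(n,t)\,dt,\qquad\delta_0=1 .$$
Hence $\delta_s=\delta_1^s/s!$. Since $\delta_1(n,0)=-g_2n^5/30$, formula (\ref{lead}) follows. \qed

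\medskip
{\bf Remark.} Power sums are also the source of polynomiality in \cite{GV1}, where they enter through the traces of powers of the Hamiltonian of the top.

\section{Application: the Lam\'e densities of states}

The link between $H$ and $\rho$ is known in finite-gap theory. In terms of the monodromy it appears in Takemura \cite{T}, who refers to Hochstadt and to McKean and van Moerbeke. We include a short proof. Recall that $\rho=dN/dE$, where $N(E)$ is the limit as $\Lambda\to\infty$ of the number of Dirichlet eigenvalues below $E$ on $(-\Lambda,\Lambda)$, divided by $2\Lambda$.

\begin{prop}\label{mean}
The numerator of the density of states is $P_n=\langle H\rangle$.
\end{prop}

{\it Proof.} By (\ref{third}) the expression $Q=(E-u)H^2+\frac12HH''-\frac14(H')^2$ does not depend on $x$. It is a monic polynomial in $E$ of degree $2n+1$. Take $E$ so large that $Q>0$ and $H>0$ for all $x$. The definition of $Q$ then says that
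$$v=\frac{H'}{2H}+\frac{i\sqrt Q}{H}\qquad\text{satisfies}\qquad v'+v^2=u-E .$$
So $\sqrt H\,\sin\int_{-\Lambda}^x(\sqrt Q/H)$ solves $L_n\psi=E\psi$. By Sturm's theorem its zeros in $(-\Lambda,\Lambda)$ count the Dirichlet eigenvalues below $E$. Thus $\pi N=\langle\sqrt Q/H\rangle$, that is, $\langle v\rangle=i\pi N$.

Differentiate the equation for $v$ with respect to $E$ and multiply by $H$:
$$(Hv_E)'+2i\sqrt Q\,v_E=-H .$$
Taking means, we obtain $\rho=\langle H\rangle/(2\pi\sqrt Q)$. Comparison with (\ref{rho}) gives the polynomial identity $P_n^2Q=\langle H\rangle^2R_{2n+1}$. Each of the $2n+1$ numbers $E_j$ is a root of odd multiplicity of the right side, hence a root of $Q$. All four polynomials are monic, so $Q=R_{2n+1}$ and $P_n=\langle H\rangle$. \qed

\medskip
{\it Proof of Theorem 2.} Average (\ref{H}) and take the coefficient of $E^{n-k}$. By Proposition \ref{mean}, for all $n\ge k$,
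\begin{equation}\label{ak}
a_k(n)=\sum_{j=0}^k\frac{p_0\cdots p_{j-1}}{j!}\,\langle\wp^j\rangle\,d_{k-j}(n,j).
\end{equation}
By Lemma \ref{red} with $S=X^j$ and $g_1=0$, the mean $\langle\wp^j\rangle$ lies in $\mathbb Q[\bar\wp,g_2,g_3]$ and has weight $2j$. Each of $p_0,\dots,p_{j-1}$ is quadratic in $n$. So by Lemma \ref{poly} the $j$-th term of (\ref{ak}) is a polynomial in $n$ of weight $2k$ and degree at most
$$2j+\tfrac52(k-j)=\tfrac12(5k-j).$$
Thus $\deg a_k\le[\frac{5k}2]$, and it remains to show that this degree is attained.

If $k=2s$, only the term $j=0$ can reach degree $5s$. By (\ref{lead}) the coefficient of $n^{5s}$ is $(-g_2/30)^s/s!\ne0$.

If $k=2s+1$, only the terms $j=0,1$ can reach degree $5s+2$. The first does not contain $\bar\wp$, and the second is $\frac12n(n+1)\,\bar\wp\,d_{2s}(n,1)$. So the coefficient of $\bar\wp\,n^{5s+2}$ is $\frac12(-g_2/30)^s/s!\ne0$. \qed

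\section{Some examples and remarks}

Formulas (\ref{sum}) and (\ref{ak}) compute $a_k(n)$ for all $n$ at once. For instance, $d_1=0$, $\langle\wp^2\rangle=g_2/12$ and
$$d_2(n,0)=-\frac{g_2}{120}(n-1)n(n+1)(4n^2+10n+9).$$
These give $a_1=\frac12n(n+1)\bar\wp$ and
$$a_2=d_2(n,0)+\frac{g_2}{24}\,p_0p_1=-\frac{g_2}{480}(n-1)n(n+1)(16n^2+25n+6),$$
as in \cite{GV}. The coefficients of $n^{5s}$ and $\bar\wp\,n^{5s+2}$ found above also agree with all seven polynomials in Appendix B of that paper.

Formula (\ref{ak}) also explains the zeros $n=0,1,\dots,k-1$ of $a_k$ noted in \cite{GV}. For these $n$ the terms with $j>n$ contain $p_n=0$, and in the remaining terms $d_{k-j}(n,j)=0$ because $k-j>n-j$.

\end{document}
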